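\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

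\begin{document}

\title[Sharp estimates for Green's functions]{Sharp estimates for Green's functions in K\"ahler families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo--Phong--Song--Sturm and Guedj--T\^o have bounded, below the critical exponents, the Green's functions of K\"ahler metrics with $L^p$ volume density. We prove optimal estimates at the critical exponents. A logarithmic loss is unavoidable for a given pole, and we compute it. The loss disappears on average over the pole, which yields the uniform Weyl bound $\lambda_k\geq ck^{1/n}$. We also find the exact integrability thresholds on the density for the upper bound on Green's functions and for the diameter bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a K\"ahler form $\omega$ on a compact connected complex manifold $X$ of dimension $n\geq 2$, with volume $V_\omega=\int_X\omega^n$ and probability measure $\mu=\omega^n/V_\omega$. Its Green's function with pole at $x$ is determined by
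$$
V_\omega^{-1}(\omega+dd^cG_x)\wedge\omega^{n-1}=\delta_x,\qquad \int_XG_x\,d\mu=0.
$$

Guo, Phong, Song and Sturm \cite{GPS24,GPSS24a,GPSS23} discovered that $G_x$ can be estimated without any curvature bound, using only the cohomology class and the volume density of $\omega$. Guedj and T\^o \cite{GT25} removed a lower bound assumption on the density (see also \cite{Vu24,GPSS24b}) and let the complex structure degenerate. The purpose of this article is to find the optimal form of these estimates.

\smallskip

We work with the families of \cite{GT25}. Thus $\pi:\cX\to2\D$ is a proper holomorphic surjection from a reduced irreducible complex space to a disk, the fibers $X_t$, $t\neq0$, are connected $n$-dimensional manifolds, and $X_0$ is reduced and irreducible. We are given a relative K\"ahler form $\beta$, for instance a K\"ahler form on $\cX$. By this we mean that the restrictions $\beta_t$ are K\"ahler, have volumes bounded above and below, and are uniformly comparable to the Euclidean form in local embeddings of $\cX$. We put $\nu_t=\beta_t^n/V_{\beta_t}$. A fixed manifold corresponds to a product family.

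Given $p>1$ and $A,B>0$, a K\"ahler form $\omega$ on a fiber $X=X_t$, $t\in\D^*$, belongs to $\cK(p,A,B)$ if its class contains a smooth form $\theta\leq A\beta_t$ and
$$
\mu=f\nu_t\quad\text{with}\quad\int_Xf^p\,d\nu_t\leq B.
$$
The volume $V_\omega$ may be arbitrarily small. A constant is \emph{uniform} if it depends only on $(\cX,\beta)$ and on the parameters of the class. The letters $C,c$ denote positive uniform constants.

According to \cite[Theorem A]{GT25}, $\sup G_x$, $\|G_x\|_{L^r(\mu)}$ and $\|\nabla G_x\|_{L^s(\mu)}$ are uniformly bounded on $\cK(p,A,B)$ for
$$
r<r_n:=\frac n{n-1}\qquad\text{and}\qquad s<s_n:=\frac{2n}{2n-1}.
$$
The best refinement we know of is due to W.~Zhang and Y.~Zhang \cite{ZZ25}. For $\e>0$ they bound
\begin{equation}\label{eq:ZZ}
\int_X\frac{|G_x|^{r_n}\,d\mu}{\log^{r_n+\e}(e+|G_x|)}
\qquad\text{and}\qquad
\int_X\frac{|\nabla G_x|^{s_n}\,d\mu}{\log^{s_n+\e}(e+|G_x|)}.
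\end{equation}
They deduce that small balls of radius $r$ have measure at least $cr^{2n}|\log r|^{-2n-\e}$ and that the eigenvalues of the Laplacian satisfy $\lambda_k\geq ck^{1/n}\log^{-2-\e}(k+3)$. They also raise the question of whether the Euclidean exponents can be reached. We show that the answer is positive for gradients and eigenvalues, and negative for $G_x$ itself and for volumes of balls.

\begin{thmA}
For all $\omega\in\cK(p,A,B)$, $x\in X$ and $T\geq2$,
\begin{enumerate}
\item $-C\,d^{\,2-2n}\log^n(e+1/d)\leq G_x(y)\leq C$, where $d=d_\omega(x,y)>0$;
\smallskip
\item $\int_X\min(|G_x|,T)^{r_n}\,d\mu\leq C(\log T)^{r_n}$;
\smallskip
\item $\int_X\min(|\nabla G_x|,T)^{s_n}\,d\mu\leq C\log T$.
\end{enumerate}
None of the three logarithmic factors can be replaced by a function of smaller order, even on $\PP^n$ for metrics with uniformly bounded densities.
\end{thmA}

This contains \cite[Theorem A]{GT25}. Item (2) is a small refinement of the first bound in \eqref{eq:ZZ}, and the main novelty there is its optimality. The growth in (3) is that of any fixed smooth metric, and it lowers the exponent $s_n+\e$ in \eqref{eq:ZZ} to $1+\e$ (Remark \ref{rem:ZZ}). It comes from the decay of the pluricomplex energy along the heat flow of $\omega$ (Proposition \ref{prop:energy}).

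The Euclidean weak type estimates are restored when the pole is allowed to vary.

\begin{thmB}
For all $\omega\in\cK(p,A,B)$, $T>0$ and $k\geq1$,
\begin{enumerate}
\item $\mu\otimes\mu\,\{(x,y):|G_x(y)|>T\}\leq CT^{-r_n}$;
\smallskip
\item $\mu\otimes\mu\,\{(x,y):|\nabla G_x|(y)>T\}\leq CT^{-s_n}$;
\smallskip
\item the $k$-th positive eigenvalue of the Laplacian satisfies $\lambda_k\geq ck^{1/n}$.
\end{enumerate}
\end{thmB}

These orders are attained by every smooth metric. The classical route to (3) is a Sobolev inequality with the Euclidean exponent. That inequality would force balls to have Euclidean volume, so it fails here by the next result. We use instead a Faber--Krahn inequality for a Schr\"odinger operator with small potential (Proposition \ref{prop:key}).

\begin{thmC}
For all $\omega\in\cK(p,A,B)$, $x\in X$ and $0<r\leq1$,
$$
\mu(B_\omega(x,r))\geq\frac{c\,r^{2n}}{\log^n(e/r)},
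$$
and this order is optimal. Nevertheless $X$ can be covered by at most $Cr^{-2n}$ balls of radius $r$. In particular all Gromov--Hausdorff limits of $\cK(p,A,B)$ have finite $2n$-dimensional Hausdorff measure.
\end{thmC}

We finally determine how far the $L^p$ assumption can be relaxed. A \emph{weight} is a continuous nondecreasing function $h:[0,\infty)\to[1,\infty)$. We write $\ell(s)=\log(e+s)$, and define $\cK_h(A,B)$ by replacing the $L^p$ bound with
$$
N_h(f):=\int_Xf\,\ell(f)^n\,h(\ell(f))\,d\nu_t\leq B.
$$
For $a>0$ we consider the condition
\begin{equation}\tag{$\mathrm I_a$}
\int_1^\infty\frac{ds}{s\,h(s)^{1/a}}<\infty.
\end{equation}

\begin{thmD}
Let $h$ be a weight, $\omega\in\cK_h(A,B)$ and $x\in X$.
\begin{enumerate}
\item If $(\mathrm I_{n-1})$ holds, then $\sup_XG_x\leq C$.
\item If $(\mathrm I_{2n-1})$ holds, then $\int_X|\nabla G_x|\,d\mu\leq C$ and $\diam(X,\omega)\leq C$.
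\end{enumerate}
If either condition fails, then the corresponding conclusion fails on $\PP^n$, for $A=1$ and some $B$.
\end{thmD}

For densities in $L(\log L)^n(\log\log L)^q$ the exact ranges are therefore $q>n-1$ and $q>2n-1$. Earlier results require Ko\l odziej's condition $q>n$ \cite{Kol98} for the first bound and $q>2n$ for the second, up to iterated logarithms; see \cite{GGZ23,Liu24,ZZ26a}. For densities in $L(\log L)^q$, $q>n$, the optimal Sobolev and non-collapsing exponents were found in \cite{ZZ26b}.

As in the works above, the basic tool is the comparison with an auxiliary Monge--Amp\`ere equation, which goes back to \cite{CC21}. Section \ref{sec:MA} contains the a priori estimates and Section \ref{sec:green} the bounds on Green's functions. Theorem C and the examples showing optimality are in Section \ref{sec:geom}.

\section{A priori estimates for Monge--Amp\`ere equations}\label{sec:MA}

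\subsection{Notation and assumptions}

We omit the subscript of the fiber and write $X,\beta,\nu$; the letter $t$ will denote time. We take $dd^c=\frac i{2\pi}\partial\bar\partial$ and scale the Riemannian metric of $\omega$ by a dimensional constant, so that
$$
\Delta u=\frac{dd^cu\wedge\omega^{n-1}}{\omega^n},\qquad|\nabla u|^2=\frac{du\wedge d^cu\wedge\omega^{n-1}}{\omega^n}.
$$
The AM-GM inequality reads $\chi\wedge\omega^{n-1}/\omega^n\geq(\chi^n/\omega^n)^{1/n}$ for $(1,1)$-forms $\chi\geq0$.

Let $\theta$ be a smooth representative of a K\"ahler class and $\sigma$ a smooth positive probability measure. Let $\cH_\theta$ be the set of smooth functions $u$ with $\theta+dd^cu>0$ and $\sup_Xu=0$.

\begin{defi}
We call $(\theta,\sigma)$ a \emph{Skoda pair} with constants $\alpha,C_\alpha>0$ if $\int_Xe^{-\alpha u}d\sigma\leq C_\alpha$ for all $u\in\cH_\theta$.
\end{defi}

The next statement is \cite[Theorem 1.8]{GT25} applied to the form $A\beta$. It rests on \cite{DGG23} and \cite{Ou22}.

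\begin{thm}\label{thm:skoda}
There are $\alpha,C_\alpha>0$ depending only on $(\cX,\beta)$ and $A$ such that, on every fiber over $\D^*$, $\int_Xe^{-\alpha u}d\nu\leq C_\alpha$ for all $A\beta$-psh functions $u$ with $\sup_Xu=0$. In particular $(\theta,\nu)$ is a Skoda pair with these constants if $\theta\leq A\beta$.
\end{thm}

\subsection{A comparison principle}

Fix a Skoda pair $(\theta,\sigma)$. A \emph{$\sigma$-density} is a smooth function $g>0$ with $\int g\,d\sigma=1$. By \cite{Yau78} there is a unique $\psi_g\in\cH_\theta$ with $(\theta+dd^c\psi_g)^n=(\int_X\theta^n)\,g\sigma$. We set
$$
D(g)=\sup_{u\in\cH_\theta}\ \sup_X\,(u-\psi_g).
$$
Then $0\leq D(g)\leq\Osc\psi_g$, with equality on the right if $\theta$ is K\"ahler.

We often use the following remark. If $g_*\geq0$ is upper semicontinuous, $\int g_*d\sigma\leq1/2$ and $q\in[1,\infty]$, then there is a density $g$ with
\begin{equation}\label{eq:smooth}
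g>g_*\quad\text{and}\quad\|g\|_q\leq\|g_*\|_q+2,
\end{equation}
where $\|\cdot\|_\infty$ is the supremum. Indeed, it suffices to approximate $g_*$ from above by smooth functions and to add a constant in $(0,1)$.

The following lemma is a smooth variant of the domination principle, which we use in the spirit of \cite{GL21}.

\begin{lem}\label{lem:comp}
Let $g,g_1,\dots,g_N$ be densities, $T>0$, and $c_k\geq0$ with $\sum c_k\leq1$. If $g<\max_kc_k^ng_k$ on $\{\psi_g\leq-T\}$, then $D(g)\leq T+\sum c_kD(g_k)$.
\end{lem}

\begin{proof}
Fix $u\in\cH_\theta$ and set $v=\sum c_k\psi_{g_k}+(1-\sum c_k)u\leq0$. At a minimum point $x_0$ of $\psi_g-v$ we have
$$
\theta+dd^c\psi_g\geq\theta+dd^cv\geq c_k(\theta+dd^c\psi_{g_k})\quad\text{for all }k.
$$
Thus $g(x_0)\geq\max c_k^ng_k(x_0)$, which forces $\psi_g(x_0)>-T$. Hence $\psi_g-v\geq-T$ on $X$, that is $u-\psi_g\leq T+\sum c_k(u-\psi_{g_k})$.
\end{proof}

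\subsection{Uniform estimates}

\begin{prop}\label{prop:log}
Every density satisfies $D(g)\leq C\log(e\|g\|_\infty)$, where $C=C(n,\alpha,C_\alpha)$.
\end{prop}

\begin{proof}
Define $q_j\in(2,\infty]$ by $1/q_j=1/2-1/(j+2)$ for $j\geq0$, and let $M_j$ be the supremum of $D(g)$ over the densities with $\|g\|_{q_j}\leq3$. Ko\l odziej's $L^2$ estimate \cite{Kol98} for the fixed data $(X,\theta,\sigma)$ shows that $\sup_jM_j<\infty$. We need no uniformity in this bound.

Let $g$ be any density and $E=\{\psi_g\leq-T\}$. Since $\sigma(E)\leq C_\alpha e^{-\alpha T}$, H\"older's inequality gives
$$
\|2^ng\one_E\|_{q_{j+1}}\leq2^n\|g\|_{q_j}\,\sigma(E)^{\frac1{(j+2)(j+3)}}\leq\frac12
$$
for $T=C(j+1)^2\log(e\|g\|_{q_j})$. By \eqref{eq:smooth} there is a density $g_1>2^ng\one_E$ with $\|g_1\|_{q_{j+1}}\leq3$. Lemma \ref{lem:comp} with $c_1=1/2$ yields
\begin{equation}\label{eq:iter}
D(g)\leq C(j+1)^2\log(e\|g\|_{q_j})+\tfrac12M_{j+1}.
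\end{equation}
In particular $M_j\leq C(j+1)^2+M_{j+1}/2$. As $(M_j)$ is bounded, iteration gives $M_1\leq C$. We conclude by \eqref{eq:iter} with $j=0$.
\end{proof}

Ko\l odziej's condition for the $L^\infty$ estimate is $(\mathrm I_n)$. It can be weakened as follows; here $N_h$ is computed with respect to $\sigma$.

\begin{thm}\label{thm:orlicz}
If $h$ satisfies $(\mathrm I_{n-1})$ and $g$ is a density with $N_h(g)\leq B$, then $D(g)\leq C(n,\alpha,C_\alpha,h,B)$.
\end{thm}

\begin{proof}
For $k\geq0$ set $E_k=\{\psi_g\leq-T,\ 2^k\leq\ell(g)\leq2^{k+1}\}$ and $m_k=\int_{E_k}g\,d\sigma$. Finitely many of these compact sets cover $\{\psi_g\leq-T\}$, and
$$
\sum_km_k2^{kn}h(2^k)\leq2B,\qquad m_k\leq\min\big(2B\,2^{-kn},\ C_\alpha e^{2^{k+1}-\alpha T}\big).
$$
By dominated convergence we can fix $T=T(n,\alpha,C_\alpha,B)$ such that the numbers $c_k=(2m_k)^{1/n}+4^{-k-1}$ have sum at most $1$.

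The function $c_k^{-n}g\one_{E_k}$ has integral at most $1/2$ and is bounded by $4^{n(k+1)}e^{2^{k+1}}$. By \eqref{eq:smooth} and Proposition \ref{prop:log}, it lies strictly below a density $g_k$ with $D(g_k)\leq C2^k$. Lemma \ref{lem:comp} gives $D(g)\leq T+C\sum2^kc_k$. Finally
$$
\sum_k2^km_k^{1/n}\leq(2B)^{1/n}\Big(\sum_kh(2^k)^{-\frac1{n-1}}\Big)^{\frac{n-1}n},
$$
and the last series converges by $(\mathrm I_{n-1})$.
\end{proof}

For a $\mu$-density $F$, we let $\f_F\in\cH_\omega$ solve $(\omega+dd^c\f_F)^n=F\omega^n$. Note that $\cK(p,A,B)\subset\cK_h(A,B')$ for the weight $h(s)=1+s$, which satisfies all the conditions $(\mathrm I_a)$.

\begin{coro}\label{cor:osc}
Let $F$ be a $\mu$-density.
\begin{enumerate}
\item Let $h,\tilde h$ satisfy $(\mathrm I_{n-1})$ and $\omega\in\cK_h(A,B)$. If $N_{\tilde h}(Ff)\leq M$, or if $F\leq M$, then $\Osc\f_F\leq C$, where $C$ also depends on $\tilde h$ and $M$.
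\item If $\omega\in\cK(p,A,B)$, then $\Osc\f_F\leq C\log(e\|F\|_\infty)$.
\end{enumerate}
\end{coro}

\begin{proof}
Write $\omega=\theta+dd^c\psi_f$ with $\theta\leq A\beta$. Theorems \ref{thm:skoda} and \ref{thm:orlicz} give $D(f)\leq C$ for the pair $(\theta,\nu)$. Given $u\in\cH_\omega$, choose $a\in\R$ with $u'=\psi_f+u+a\in\cH_\theta$. Then $a=\sup(u'-\psi_f)\leq D(f)$, hence $u\geq u'-D(f)$. Thus $(\omega,\nu)$ is a Skoda pair with uniform constants.

Theorem \ref{thm:orlicz} for this pair proves (1) when $N_{\tilde h}(Ff)\leq M$. If $F\leq M$, then $\ell(Ff)\leq M\ell(f)$ and we use the weight $\tilde h(s)=h(s/M)$.

In case (2), H\"older's inequality shows that $(\omega,\mu)$ is also a Skoda pair with uniform constants, so Proposition \ref{prop:log} applies.
\end{proof}

\subsection{Faber--Krahn inequalities}

From now on, integrals and norms on $X$ refer to $\mu$ unless otherwise stated. In this subsection $\omega\in\cK(p,A,B)$. We use the classical argument of Picone and Barta in the following form.

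\begin{lem}\label{lem:picone}
Let $v$ be smooth on an open set $U\subset X$, with $-H\leq v\leq0$ and $\Delta v\geq P-Q$, where $H>0$ and $P,Q\geq0$. Every Lipschitz function $w$ with compact support in $U$ satisfies
$$
\int Pw^2\leq2H\int|\nabla w|^2+2\int Qw^2.
$$
\end{lem}

\begin{proof}
The function $u=H-v$ takes values in $[H,2H]$, and
$$
\int\frac{\Delta v}u\,w^2=\int\Big(\frac{2w\langle\nabla w,\nabla u\rangle}u-\frac{w^2|\nabla u|^2}{u^2}\Big)\leq\int|\nabla w|^2.
$$
The claim follows since $\Delta v/u\geq P/(2H)-Q/H$.
\end{proof}

\begin{lem}\label{lem:FK}
Set $m_0=2^{-2n-1}$ and $\tau(m)=m^{1/n}\log(e/m)$. If $w$ is Lipschitz and $\mu(\supp w)\leq m\leq m_0$, then $\int w^2\leq C\tau(m)\int|\nabla w|^2$.
\end{lem}

\begin{proof}
Let $E=\supp w$ and choose a density $F$ with $\one_E/(2m)<F\leq2+1/(2m)$. Then $\Delta\f_F\geq(2m)^{-1/n}\one_E-1$ by AM-GM, and $\Osc\f_F\leq C\log(e/m)$. Apply Lemma \ref{lem:picone}. Its last term is absorbed since $(2m)^{-1/n}\geq4$.
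\end{proof}

The logarithm can be traded for a potential with small integral. It is essential that this potential does not depend on the test function.

\begin{prop}\label{prop:key}
There is a uniform $R_0\geq1$ with the following property. For all $\lambda\geq1$ and $R\geq R_0$ there is a bounded function $W\geq0$ with $\int W\leq C\lambda R^{-3}$ such that
\begin{equation}\label{eq:key}
\lambda\int w^2\leq\int|\nabla w|^2+\int Ww^2
\end{equation}
for every Lipschitz function $w$ with $\mu(\supp w)\leq m:=R^{-1}\lambda^{-n}$.
\end{prop}

\begin{proof}
Set $E=\supp w$, $S=\beta\wedge\omega^{n-1}/\omega^n$ and $\bar S=\int S\,d\mu$. The inequality $\theta\leq A\beta$ gives $\int\omega^k\wedge\beta^{n-k}\leq A^kV_\beta$ by induction on $k$. Hence $V_\omega$ and $V_\omega\bar S$ are uniformly bounded, and
\begin{equation}\label{eq:VS}
V_\omega\bar S^a\leq C\qquad\text{for }0\leq a\leq1.
\end{equation}
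We distinguish three cases. The second one is needed because $\bar S$ is large when the volume collapses.

\smallskip
\noindent{\it Case 1: $\lambda\leq R^3$.} Here $\lambda\tau(m)\leq CR^{-1/n}\log(eR)$. For $R_0$ large, Lemma \ref{lem:FK} gives \eqref{eq:key} with $W=0$.

\smallskip
\noindent{\it Case 2: $R^3<\lambda<\bar SR^3$.} We enlarge the cohomology class. Put $\kappa=\lambda R^{-3}\in(1,\bar S)$. Let $\omega'$ be the K\"ahler form cohomologous to $\omega+(\kappa/\bar S)\beta$ whose normalized volume form is $\mu$. Then $\omega'\in\cK(p,A+1,B)$ and $V_{\omega'}\geq\kappa V_\omega$. We set
$$
W=\omega'\wedge\omega^{n-1}/\omega^n,\qquad\text{so that}\quad\int W=1+\kappa\leq2\lambda R^{-3}.
$$
Take $F$ as in Lemma \ref{lem:FK} and let $v\in\cH_{\omega'}$ solve $(\omega'+dd^cv)^n=F\omega'^n$. By Corollary \ref{cor:osc} for $\omega'$, we have $-H\leq v\leq0$ with $H=C\log(e\lambda)\geq1$. By AM-GM, $\Delta v\geq(\kappa/2m)^{1/n}\one_E-W$. Since $\kappa R\geq\lambda^{1/3}$ and $\lambda>R_0^3$, we have
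$$
(\kappa/2m)^{1/n}=\lambda(\kappa R/2)^{1/n}\geq2H\lambda
$$
for $R_0$ large. Lemma \ref{lem:picone} gives \eqref{eq:key}.

\smallskip
\noindent{\it Case 3: $\lambda\geq\bar SR^3$.} We localize at the Euclidean scale $\delta=(\bar SR^3/\lambda)^{1/2}\leq1$. Set
$$
\Lambda=R^{3/(p-1)},\qquad W=\delta^{-2}S+\lambda\one_{\{f>\Lambda\}}.
$$
As $\mu\{f>\Lambda\}\leq B\Lambda^{1-p}$, we get $\int W\leq(1+B)\lambda R^{-3}$.

Fix finitely many open subsets of $\cX$, each embedded as a closed analytic subset of a ball $\BB(0,3)\subset\C^N$, whose parts in $\BB(0,1)$ cover $\pi^{-1}(\overline\D)$, and in which $\beta$ is comparable on the fibers to the Euclidean form. Rescaling a fixed bump function around the points $z_i$ of maximal $\delta/2$-separated subsets of the unit balls, we obtain smooth functions $\chi_i$ on $X$, with compact support in $U_i=X\cap\BB(z_i,\delta)$, such that
\begin{equation}\label{eq:partition}
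1\leq\sum\chi_i^2\leq C,\qquad\sum|\nabla\chi_i|^2\leq C\delta^{-2}S.
\end{equation}

Fix $i$ and consider the compact set $K_i=E\cap\supp\chi_i\cap\{f\leq\Lambda\}$. Let $\pi_I:U_i\to\C^n$ be the coordinate projections and $dV$ the Euclidean volume form of $\C^n$. By the Cauchy--Binet formula, $\nu$ is uniformly comparable to $\sum_I\pi_I^*dV$ on $U_i$. Define
$$
f_I(\zeta)=\max\{f(z):z\in K_i,\ \pi_I(z)=\zeta\},
$$
with $f_I=0$ outside $\pi_I(K_i)$. This function is upper semicontinuous and at most $\Lambda$. The area formula gives
$$
\int_{\C^n}f_I\,dV\leq\int_{K_i}f\,\pi_I^*dV\leq C\mu(K_i)\leq Cm.
$$
Define $\vartheta\in(0,1/n)$ by $\vartheta\,(3n+1+\frac3{p-1})=\frac12$, and put $q=1/(1-\vartheta)$. We can choose a smooth function $\tilde f_I>f_I$ on the closed ball of radius $\delta$ centered at the projection of $z_i$, with $\|\tilde f_I\|_{L^q(dV)}\leq Cm^{1-\vartheta}\Lambda^\vartheta$.

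Let $v_I$ be the psh solution of $(dd^cv_I)^n=\tilde f_I\,dV$ in this ball with zero boundary values. It is smooth by \cite{CKNS85}. Ko\l odziej's $L^q$ estimate on the unit ball \cite{Kol98} becomes, after scaling,
$$
\|v_I\|_\infty^n\leq C(n,q)\,\delta^{2n\vartheta}\|\tilde f_I\|_{L^q(dV)}.
$$
For a suitable uniform $C$, the psh function $v=(CV_\omega)^{1/n}\sum_Iv_I\circ\pi_I$ satisfies $(dd^cv)^n\geq V_\omega f\nu=\omega^n$ on $K_i$. Hence $\Delta v\geq\one_{K_i}$ on $U_i$. Moreover $-H\leq v\leq0$, where $H^n=CV_\omega m\,(\Lambda\delta^{2n}/m)^\vartheta$ does not depend on $i$. By \eqref{eq:VS},
$$
(\lambda H)^n=CV_\omega R^{-1}\big(\Lambda\bar S^nR^{3n+1}\big)^\vartheta\leq CR^{-1/2}.
$$
We apply Lemma \ref{lem:picone} to each $\chi_iw$ and sum, using \eqref{eq:partition}:
$$
\lambda\int_{\{f\leq\Lambda\}}w^2\leq\lambda\sum_i\int_{K_i}(\chi_iw)^2\leq C\lambda H\int\big(|\nabla w|^2+\delta^{-2}Sw^2\big).
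$$
For $R_0$ large we have $C\lambda H\leq1$, and \eqref{eq:key} follows.
\end{proof}

\section{Estimates for Green's functions}\label{sec:green}

Set $L=\sup_{x,y}G_x(y)$, which is finite for each $\omega$, and $\cG_x=L-G_x\geq0$. Then $\int\cG_x=L$ and $\int|G_x|\leq2L$. Green's formula reads
\begin{equation}\label{eq:green}
u(x)-\int u=-\int\cG_x\,\Delta u=\int\langle\nabla\cG_x,\nabla u\rangle,
\end{equation}
where the two outer terms also agree for Lipschitz $u$. Since $1+\Delta\f_F\geq F^{1/n}$, every $\mu$-density $F$ satisfies
\begin{equation}\label{eq:star}
\int\cG_x\,F^{1/n}\leq L+\Osc\f_F.
\end{equation}
Applying \eqref{eq:green} to a truncation of $\cG_x$ gives, as in \cite{GPSS24a},
\begin{equation}\label{eq:level}
\int_{\{a\leq\cG_x\leq b\}}|\nabla G_x|^2\leq b-a\qquad(0\leq a<b).
\end{equation}

\subsection{Optimal integrability conditions}

We prove items (1) and (2) of Theorem D. The linearization in the first proof is a variant of the idea of \cite[Proposition 2.2]{GT25}; see also \cite{GPSS24b}.

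\begin{prop}\label{prop:sup}
If $h$ satisfies $(\mathrm I_{n-1})$ and $\omega\in\cK_h(A,B)$, then $L\leq C$.
\end{prop}

\begin{proof}
Let $\xi$ be smooth with $|\xi|\leq1$ and $\int\xi=0$, and let $0<\e\leq1/2$. We use \eqref{eq:star} and Corollary \ref{cor:osc} with $F=1+\e\xi$. Since $F^{1/n}\geq1+\e\xi/n-\e^2$, we obtain $-\frac\e n\int G_x\xi\leq\e^2L+C$. By duality,
$$
\int|G_x|\leq\Gamma:=2n(\e L+C/\e)\qquad\text{for all }x.
$$

Fix $y\in X$ and put $a=2^{n+1}\Gamma$. The compact set $E=\{G_y\geq a\}$ has measure at most $2^{-n-1}$, so there is a density $F$ with $2^n\one_E<F\leq2^n+2$. By \eqref{eq:star}, $\int_E\cG_x\leq L/2+C$ for all $x$.

Choose a smooth convex function $\chi$ vanishing on $(-\infty,a]$, with $0\leq\chi'\leq1$ and $\chi(s)\geq s-a-1$. Then $u=\chi(G_y)$ is smooth, $u\leq|G_y|$ and $\Delta u\geq-\one_E$. Now \eqref{eq:green} yields
$$
G_y(x)-a-1\leq u(x)\leq\Gamma+L/2+C.
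$$
Taking the supremum over $x,y$ gives $L/2\leq(2^{n+1}+1)\Gamma+C$. We conclude by choosing $\e=\e(n)$ small.
\end{proof}

\begin{prop}\label{prop:diam}
If $h$ satisfies $(\mathrm I_{2n-1})$ and $\omega\in\cK_h(A,B)$, then $\int|\nabla G_x|\leq C$ for all $x$, and $\diam(X,\omega)\leq C$.
\end{prop}

\begin{proof}
We follow the scheme of \cite{GPSS24a,Liu24}, with Theorem \ref{thm:orlicz} as the new input. Condition $(\mathrm I_{2n-1})$ implies $(\mathrm I_{n-1})$, so $L\leq C$. The weight
$$
\phi(s)=\min\Big(1+s,\ h\big(\tfrac s{n+1}\big)^{\frac1{2n-1}}\Big)
$$
satisfies $(\mathrm I_1)$, hence $\tilde h=\phi^{n-1}$ satisfies $(\mathrm I_{n-1})$. Put $\gamma=1/(3n-1)$ and, for $T\geq1$,
$$
\Phi=\phi\big(\min(\cG_x,T)^\gamma\big),\qquad F=\Phi^n\Big/\int\Phi^n.
$$
Note that $1\leq\int\Phi^n\leq\int(1+\cG_x^\gamma)^n\leq C$.

Let $u=\max(\ell(f),\cG_x^\gamma)\geq1$. Then $F\leq\phi(u)^n$ and $\ell(Ff)\leq\ell(f)+n\log(1+u)\leq(n+1)u$. Therefore
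\begin{align*}
F\,\ell(Ff)^n\,\tilde h(\ell(Ff))&\leq Cu^n\phi((n+1)u)^{2n-1}\leq C\min\big(u^nh(u),u^{3n-1}\big)\\
&\leq C\ell(f)^nh(\ell(f))+C\cG_x.
\end{align*}
Integrating against $\mu=f\nu$ gives $N_{\tilde h}(Ff)\leq C$. We apply \eqref{eq:star} and Corollary \ref{cor:osc} to densities converging uniformly to the continuous function $F$, then let $T\to\infty$. This gives $\int(1+\cG_x)\phi(\cG_x^\gamma)\leq C$. On the other hand, by \eqref{eq:level},
$$
\int\frac{|\nabla G_x|^2}{(1+\cG_x)\phi(\cG_x^\gamma)}\leq1+\sum_{j\geq0}\frac1{\phi(2^{j\gamma})}\leq C.
$$
The gradient bound follows by Cauchy--Schwarz. Finally \eqref{eq:green}, applied to $d_\omega(x,\cdot)$ at $x$ and at $y$, gives $d_\omega(x,y)\leq\int|\nabla G_x|+\int|\nabla G_y|$.
\end{proof}

\subsection{The heat kernel}

In the rest of this section $\omega\in\cK(p,A,B)$, so $L$ and the diameter are uniformly bounded. Let $\rho_t(x,y)$ be the kernel of $e^{t\Delta}$ with respect to $\mu$. When $x$ is fixed we write $\rho_t=\rho_t(x,\cdot)$, which is a $\mu$-density.

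\begin{lem}\label{lem:heat}
For $0<t\leq1$ we have $\rho_t(x,y)\leq Ct^{-n}\log^n(e/t)\,e^{-d_\omega(x,y)^2/5t}$.
\end{lem}

\begin{proof}
We use Nash's method, as in \cite{Gri94}. The function $z(t)=\int\rho_t^2=\rho_{2t}(x,x)$ satisfies $z'=-2\int|\nabla\rho_t|^2$. Suppose that $z(t)\geq4/m_0$, and set $b=z/4$, $w=(\rho_t-b)_+$. Then $\mu(\supp w)\leq1/b$ and $\rho_t^2\leq w^2+2b\rho_t$. Lemma \ref{lem:FK} gives
$$
z\leq-Cz^{-1/n}(\log z)\,z'.
$$
The same holds at earlier times, and integration yields $t\leq Cz(t)^{-1/n}\log z(t)$. Hence $\rho_t(x,x)\leq C\Psi(t)$ for all $x$ and all $t>0$, where $\Psi(t)=(1+1/t)^n\ell(1/t)^n$.

By \cite[Theorem 1.1]{Gri97}, on any Riemannian manifold such a diagonal bound, with $\Psi$ decreasing and $\Psi(t)\leq a\Psi(2t)$, implies $\rho_t(x,y)\leq C'\Psi(t)e^{-d(x,y)^2/5t}$, where $C'/C$ depends only on $a$. Here we can take $a=4^n$.
\end{proof}

Since $\partial_te^{t\Delta}G_x=\rho_t-1$, we have
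\begin{equation}\label{eq:decomp}
-G_x=u_0+\int_0^1\rho_t\,dt,\qquad\|u_0\|_\infty+\|\nabla u_0\|_2\leq C,
\end{equation}
where $u_0=-1-e^\Delta G_x$. Indeed $\|e^{\Delta/2}G_x\|_\infty\leq C\|G_x\|_1\leq C$ by Lemma \ref{lem:heat}, and $\|\nabla e^{\Delta/2}u\|_2\leq\|u\|_2$ by the spectral theorem.

Consider the nonincreasing function $\Theta_x(t)=\int\rho_t^{1+1/n}$. Lemma \ref{lem:heat} only gives $t\,\Theta_x(t)\leq C\log(e/t)$. We now show that this quantity is bounded on average over the scales.

\begin{prop}\label{prop:energy}
For all $x\in X$ and $0<a\leq1$ we have $\int_a^1\Theta_x(t)\,dt\leq C\log(e/a)$.
\end{prop}

\begin{proof}
Let $\f_t$ be the K\"ahler potential with $(\omega+dd^c\f_t)^n=\rho_t\,\omega^n$ and $\int\f_t=0$. It is smooth in $t>0$ by the implicit function theorem. Recall that the Monge--Amp\`ere energy
$$
\mathcal E(\f)=\frac1{(n+1)V_\omega}\sum_{j=0}^n\int_X\f\,(\omega+dd^c\f)^j\wedge\omega^{n-j}
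$$
has differential $V_\omega^{-1}(\omega+dd^c\f)^n$. The quantity
$$
J(t)=\mathcal E(\f_t)-\int\f_t\,\rho_t
$$
is the pluricomplex energy of the measure $\rho_t\mu$ in the sense of \cite{BBGZ13}. Both terms are averages of $\f_t$, so Corollary \ref{cor:osc} and Lemma \ref{lem:heat} give $|J(t)|\leq\Osc\f_t\leq C\log(e/t)$ for $t\leq1$. The terms containing $\partial_t\f_t$ cancel in $J'$, and AM-GM yields
$$
J'(t)=-\int\f_t\,\Delta\rho_t=-\int\rho_t\,\Delta\f_t\leq-\int\rho_t\,(\rho_t^{1/n}-1)=1-\Theta_x(t).
$$
It remains to integrate over $[a,1]$.
\end{proof}

Set $b_j(x)=1+4^{-j}\Theta_x(4^{-j})$ for $j\geq0$. As $\Theta_x$ is nonincreasing, we infer
\begin{equation}\label{eq:bj}
\sum_{j=0}^kb_j(x)\leq C(k+1)\qquad\text{for all }k\geq0.
\end{equation}

\begin{lem}\label{lem:grad}
Set $T_k=2^{(2n-1)k}$. For all $k\geq0$ and $x\in X$,
$$
T_k^{s_n}\,\mu\{|\nabla G_x|>2T_k\}\leq C\sum_{j\geq0}2^{-|j-k|/4n}\,b_j(x).
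$$
\end{lem}

\begin{proof}
By \eqref{eq:decomp}, $-G_x=\sum_{j\geq0}u_j$, where $u_j=\int_{4^{-j}}^{4^{1-j}}\rho_t\,dt$ for $j\geq1$. Fix $1<q\leq1+1/n$. H\"older's inequality and the heat equation give
$$
\|\nabla\rho_t\|_q^2\leq\|\rho_t\|_q^{2-q}\int\rho_t^{q-2}|\nabla\rho_t|^2=-\frac1{2(q-1)}\frac d{dt}\|\rho_t\|_q^2.
$$
By Cauchy--Schwarz in $t$ we get $\|\nabla u_j\|_q\leq C_q2^{-j}\|\rho_{4^{-j}}\|_q$. Jensen's inequality for the measure $\rho_t\mu$ gives $\int\rho_t^q\leq\Theta_x(t)^{n(q-1)}$. Since $b_j\geq1$ and $n(q-1)\leq1$, it follows that
\begin{equation}\label{eq:uj}
\|\nabla u_j\|_q^q\leq C_q2^{-jq}(4^jb_j)^{n(q-1)}\leq C_q\,T_j^{\,q-s_n}\,b_j.
\end{equation}
The final bound also holds for $j=0$ by \eqref{eq:decomp}.

We take $q=1+\frac1n>s_n$ for the indices $j\leq k$, and $q=1+\frac1{2n}<s_n$ for the indices $j>k$. The series of gradients converges in $L^{1+1/2n}$ by \eqref{eq:bj} and \eqref{eq:uj}. In both ranges $(T_j/T_k)^{q-s_n}\leq2^{-|j-k|/2n}$. Summing over either range, we obtain from the inequalities of Chebyshev, Minkowski and H\"older
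$$
T_k^{s_n}\,\mu\Big\{\sum_j|\nabla u_j|>T_k\Big\}\leq C\Big(\sum_j2^{-|j-k|/4n}\,b_j^{1/q}\Big)^q\leq C\sum_j2^{-|j-k|/4n}\,b_j.
$$
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Estimates at the critical exponents}

\begin{proof}[Proof of the estimates in Theorem A]
{\it Step 1}. The upper bound in (1) is Proposition \ref{prop:sup}. For the lower bound we insert Lemma \ref{lem:heat} in \eqref{eq:decomp} and substitute $t=d^2u$. Since $\log(e/t)\leq C\ell(1/d)\ell(1/u)$,
$$
-G_x(y)\leq C+Cd^{\,2-2n}\ell(1/d)^n\int_0^\infty u^{-n}\ell(1/u)^ne^{-1/5u}\,du.
$$
The integral converges as $n\geq2$. The first constant is absorbed because $d\leq C$.

\smallskip
\noindent{\it Step 2}. Set $I=\int\min(\cG_x,T)^{r_n}$; we may assume $I\geq1$. Choose a density $F$ with $\min(\cG_x,T)^{r_n}/(2I)<F\leq T^{r_n}+2$. As $1+r_n/n=r_n$, \eqref{eq:star} and Corollary \ref{cor:osc} give $(2I)^{-1/n}I\leq C\log T$. This proves (2), since $|G_x|\leq\cG_x+L$. The idea of putting the unknown integral in the auxiliary equation appears in \cite{ZZ25}.

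\smallskip
\noindent{\it Step 3}. Let $N$ be the largest integer with $T_N\leq T$. By Lemma \ref{lem:grad},
\begin{align*}
\int\min(|\nabla G_x|,T)^{s_n}&\leq C+C\sum_{k=0}^NT_k^{s_n}\mu\{|\nabla G_x|>2T_k\}\\
&\leq C\sum_{j\leq N}b_j+C\sum_{j>N}2^{-(j-N)/4n}b_j.
\end{align*}
By \eqref{eq:bj} this is at most $C(N+1)\leq C\log T$, which proves (3).
\end{proof}

\begin{rem}\label{rem:ZZ}
Fix $\e>0$. Using (3) with $T=\exp(2^k)$ and summing over $k$, we find $\int|\nabla G_x|^{s_n}\ell(|\nabla G_x|)^{-1-\e}\leq C_\e$. Where $|\nabla G_x|>(1+\cG_x)^3$ we have $|\nabla G_x|^{s_n}\leq|\nabla G_x|^2(1+\cG_x)^{-2}$, whose integral is bounded by \eqref{eq:level}. Elsewhere $\ell(|\nabla G_x|)\leq C\ell(|G_x|)$. Hence $\int|\nabla G_x|^{s_n}\ell(|G_x|)^{-1-\e}\leq C_\e$.
\end{rem}

\subsection{Averaging over the pole}

Double integrals refer to $\mu\otimes\mu$.

\begin{thm}\label{thm:trace}
For $1\leq q\leq3$ and $0<t\leq1$ we have $\iint\rho_t^q\leq Ct^{-n(q-1)}$.
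\end{thm}

\begin{proof}
By Jensen's inequality for the probability measure $\rho_t\,\mu\otimes\mu$, it is enough to bound $Z(t)=\iint\rho_t^3$. We have $Z'=-6\iint\rho_t|\nabla_y\rho_t|^2$.

We use Maz'ya's truncation method (see \cite{BCLS95}). Fix $\lambda\geq1$. For $j\geq0$ let $W_j$ be the potential given by Proposition \ref{prop:key} for $\lambda$ and $R=2^jR_0$, and set
$$
a_j=2^jR_0\lambda^n,\qquad w_j=\min\big((\rho_t-a_j)_+,a_j\big).
$$
For each $x$ the support of $w_j(x,\cdot)$ has measure at most $1/a_j$. We apply \eqref{eq:key} to this function, multiply by $a_j$ and integrate in $x$. Since $w_j^2\leq a_j\rho_t$ and $\int\rho_t(x,y)\,d\mu(x)=1$, we find
$$
\lambda a_j\iint w_j^2\leq\iint_{\{a_j<\rho_t<2a_j\}}\rho_t|\nabla_y\rho_t|^2+a_j^2\int W_j.
$$
The last term is at most $C2^{-j}\lambda^{2n+1}$. Moreover $\rho_t^3\leq4a_0^2\rho_t+64\sum_ja_jw_j^2$, because $w_j=a_j$ where $2a_j\leq\rho_t<4a_j$. Summing over $j$ gives
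$$
Z\leq C_1\lambda^{2n}-C_1\lambda^{-1}Z'\qquad\text{for all }\lambda\geq1,\ t>0,
$$
with $C_1$ uniform. As long as $Z\geq2C_1$ we may take $\lambda^{2n}=Z/(2C_1)$, and we obtain $(Z^{-1/2n})'\geq c$. As $Z$ is nonincreasing, $Z(t)\leq\max(2C_1,Ct^{-2n})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In (1) and (2) we may assume that $T$ is large. Split the integral in \eqref{eq:decomp} at $a=T^{-1/(n-1)}$. The part $\int_0^a\rho_t\,dt$ has norm $a$ in $L^1(\mu\otimes\mu)$. By Theorem \ref{thm:trace}, the part $\int_a^1\rho_t\,dt$ has norm at most $Ca^{1-2n/3}$ in $L^3(\mu\otimes\mu)$. Therefore
$$
\mu\otimes\mu\{|G|>T\}\leq CaT^{-1}+Ca^{3-2n}T^{-3}\leq CT^{-r_n}.
$$

Theorem \ref{thm:trace} with $q=1+1/n$ gives $\int b_j(x)\,d\mu(x)\leq C$ for all $j$. Integrating Lemma \ref{lem:grad} in $x$ proves (2).

Applying \eqref{eq:green} to a first eigenfunction, at a maximum of its modulus, gives $\lambda_1\geq1/L\geq c_1$ with $c_1>0$ uniform. For $t=c_1/\lambda_k\leq1$ we then have
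$$
ke^{-2c_1}\leq\sum_{i\geq0}e^{-2t\lambda_i}=\iint\rho_t^2\leq C\lambda_k^n,
$$
which proves (3).
\end{proof}

\section{Geometric applications and examples}\label{sec:geom}

\subsection{Non-collapsing and covering numbers}

\begin{proof}[Proof of the estimates in Theorem C]
Write $B(x,r)=B_\omega(x,r)$. Given $x$ and $r\leq1$, let $j\geq0$ be the first integer such that
$$
\mu(B(x,2^{-j-1}r))\geq2^{-4n}\mu(B(x,2^{-j}r)).
$$
It exists because $\omega$ is smooth. The ball $B'=B(x,2^{-j}r)$ satisfies $\mu(B')\leq2^{-4nj}\mu(B(x,r))$. Take a Lipschitz function $0\leq w\leq1$ with compact support in $B'$, equal to $1$ on $B(x,2^{-j-1}r)$, with $|\nabla w|\leq2^{j+2}/r$. Then
\begin{equation}\label{eq:test}
\int w^2\geq2^{-4n}\mu(B'),\qquad\int|\nabla w|^2\leq\frac\lambda2\int w^2,\qquad\text{where }\lambda=2^{4n+5}\,4^jr^{-2}.
\end{equation}

\smallskip
\noindent{\it Non-collapsing}. We may assume that $m=\mu(B(x,r))\leq m_0$. Lemma \ref{lem:FK} and \eqref{eq:test} give
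$$
r^2\leq C4^j\tau(2^{-4nj}m)\leq Cm^{1/n}\log(e/m).
$$
This first shows that $m\geq cr^{4n}$, hence $\log(e/m)\leq C\log(e/r)$. Substituting back gives the claimed bound.

\smallskip
\noindent{\it Covering}. It suffices to show that a family of disjoint balls of radius $r$ has at most $Cr^{-2n}$ members. Set $c_0=2^{-n(4n+5)}R_0^{-1}$. At most $c_0^{-1}r^{-2n}$ of the balls have measure larger than $c_0r^{2n}$. For each of the others, $\mu(B')\leq(4^{nj}R_0)^{-1}\lambda^{-n}$. There is thus an integer $l\geq0$ such that
$$
\tfrac12R^{-1}\lambda^{-n}<\mu(B')\leq R^{-1}\lambda^{-n},\qquad\text{where }R=2^l4^{nj}R_0.
$$
The balls with given $(j,l)$ share the same potential $W$ in Proposition \ref{prop:key}. For each of them, \eqref{eq:key} and \eqref{eq:test} give
$$
\int_{B'}W\geq\frac\lambda2\int w^2\geq c\lambda^{1-n}R^{-1}.
$$
As $\int W\leq C\lambda R^{-3}$, there are at most $C\lambda^nR^{-2}\leq C4^{-l-nj}r^{-2n}$ such balls. We conclude by summing over $j$ and $l$.

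The covering bound passes to Gromov--Hausdorff limits, with a larger constant, and bounds their $2n$-dimensional Hausdorff measure.
\end{proof}

\subsection{The K\"ahler--Ricci flow}

Suppose that $K_X$ is nef and let $\omega(t)$, $t\geq0$, solve $\partial_t\omega=-{\rm Ric}(\omega)-\omega$. It is shown in \cite[Section 3.3]{GT25} that the classes and the normalized volume densities of $\omega(t)$ stay bounded. Theorems B and C thus have the following consequence.

\begin{coro}
There are $C,c>0$, depending only on $(X,\omega(0))$, such that for all $t\geq0$, $k\geq1$ and $0<r\leq1$ we have $\lambda_k(\omega(t))\geq ck^{1/n}$, and $(X,\omega(t))$ is covered by at most $Cr^{-2n}$ balls of radius $r$.
\end{coro}

\subsection{Radial examples}

It remains to prove the optimality statements. Radial metrics have been used to test such estimates in \cite{GGZ23,Qia24}. Let $X=\PP^n$, let $\beta$ be the Fubini--Study form of volume $1$, and put $s=-\log|z|^2$ on $\C^n\subset\PP^n$. Fix a smooth nonincreasing function $\eta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Consider a finite convex combination
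$$
y(s)=c_0\,y_0(s)+\sum_{k\geq1}c_k\,\eta(s/M_k),\qquad y_0(s)=\frac1{1+e^s},
$$
with $c_0>0$ and $M_k\geq1$, and set $\omega=dd^cY(s)$, where $Y'=-y$.

The function $y_0$ corresponds to $\beta$. Each $\eta(s/M_k)$ corresponds to a smooth semipositive form in the same class, which vanishes near $0$ and equals $dd^c\log|z|^2$ near the hyperplane at infinity. So $\omega$ is a K\"ahler form on $\PP^n$ cohomologous to $\beta$.

For a radial function $u$, Stokes' formula shows that $dd^cu\wedge\omega^{n-1}$ has mass $-u'(a)y(a)^{n-1}$ on the ball $\{s\geq a\}$. It follows that $|\nabla s|^2=1/(n|y'|)$ and
\begin{equation}\label{eq:radial}
\mu\{s\geq a\}=y(a)^n,\qquad\frac{dG_0}{ds}=-\frac{1-y^n}{y^{n-1}},\qquad d_\omega(0,z)=\int_{s(z)}^\infty\sqrt{n|y'|}\,ds.
\end{equation}
The density is $f=(y^n)'/(y_0^n)'$. Hence, with constants depending only on $n$ and $\eta$,
\begin{equation}\label{eq:dens}
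f\leq C\ \text{ on }\{s\leq2\},\qquad f\leq Ce^{ns}y^{n-1}|y'|\ \text{ on }\{s\geq2\}.
\end{equation}

\begin{exa}[Optimality in Theorems A and C]
For $M$ large put $\e=e^{-2M}$ and
$$
y=\e\,y_0+\e\,\eta(s/M)+(1-2\e)\,\eta(s).
$$
On $[2,2M]$ we have $y+|y'|\leq C\e$, and $f=\e^n$ for $s\geq2M$. By \eqref{eq:dens}, $f$ is bounded independently of $M$.

By \eqref{eq:radial}, the set $\{s>M\}$ is a ball $B_\omega(0,d)$ with $d\asymp\sqrt{\e M}$. Thus $|\log d|\asymp M$ and
$$
\mu(B_\omega(0,d))\asymp\e^n\asymp d^{2n}|\log d|^{-n}.
$$
The volume bound in Theorem C is therefore optimal.

On $[2,M]$ we have $\e\leq y\leq2\e$. Since $G_0\leq C$, \eqref{eq:radial} shows that $G_0\leq-T$ on $\{s\geq M\}$, where
$$
T=cM\e^{1-n}\asymp d^{\,2-2n}|\log d|^n.
$$
Consequently $\int\min(|G_0|,T)^{r_n}\geq cM^{r_n}\asymp(\log T)^{r_n}$. So items (1) and (2) of Theorem A are optimal. The same computation shows that the exponent $r_n+\e$ of the logarithm in \eqref{eq:ZZ} cannot be replaced by a number smaller than $r_n$.

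Item (3) is optimal for every fixed metric, since $|\nabla G_x|\asymp d_\omega(x,\cdot)^{1-2n}$ near $x$.
\end{exa}

\begin{exa}[Necessity in Theorem D]
Let $h$ be a weight and $\frac12\geq a_1\geq\dots\geq a_N>0$. Take $M_k=2^k$ and $c_k=2^{-k}a_k$ for $1\leq k\leq N$, and $c_k=0$ for $k>N$. Then $c_0\geq1/2$.

On $[2^k,2^{k+1}]$, $k\geq1$, we have $y\leq e^{-s}+2c_k$ and $|y'|\leq e^{-s}+Cc_k$. By \eqref{eq:dens}, $f\leq C$ on the part of this shell where $e^{-s}\geq c_k$. The remaining part has $\mu$-measure at most $(3c_k)^n$, and there $\ell(f)\leq2^{k+k_0}$ for some $k_0=k_0(n,\eta)$. Writing $h_k=h(2^{k+k_0})$, we obtain
$$
N_h(f)\leq C+C\sum_{k=1}^Na_k^nh_k.
$$
Since $\int G_0=0$ and $y\leq3/4$ for $s\geq0$, \eqref{eq:radial} gives
$$
\sup_XG_0=\int_\R y(1-y^n)\,ds\geq\frac14\sum_{k=1}^Na_k,\qquad\diam(X,\omega)\geq c\sum_{k=1}^Na_k^{1/2}.
$$

Let $i\in\{1,2\}$ and assume that $(\mathrm I_{in-1})$ fails. Then $\Sigma_N=\sum_{k=1}^Nh_k^{-1/(in-1)}$ tends to infinity. For $N$ large we may choose $a_k=\Sigma_N^{-1/n}h_k^{-i/(in-1)}$, so that
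$$
\sum_{k=1}^Na_k^nh_k=1\qquad\text{and}\qquad\sum_{k=1}^Na_k^{1/i}=\Sigma_N^{1-\frac1{in}}\longrightarrow\infty.
$$
These metrics lie in a fixed class $\cK_h(1,B)$. For $i=1$, $\sup_XG_0$ is unbounded. For $i=2$ the diameter is unbounded, hence so is $\sup_x\int|\nabla G_x|$. This completes the proof of Theorem D.
\end{exa}

\end{document}
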